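\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz,hyperref}

\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\V{\mathcal V}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\s{\sigma}
\newcommand\az{\A^\Z}
\newcommand\Ms{\mathcal M_\s}
\newcommand\dm{d_{\mathcal M}}
\newcommand\F{F_\ast}
\newcommand\meas[1]{\widehat{\delta_{#1}}}
\newcommand\Wall{\mathsf W}
\newcommand\Crack{\mathsf C}
\newcommand\Rub{\mathsf R}
\newcommand\define[1]{\textbf{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newtheorem{open}{Open question}

\title{Realising limit measures of a cellular automaton without counters or synchronisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B15, 37B10, 03D10}
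\keywords{Cellular automata, limit measures, Turing machines, self-stabilisation}

\begin{document}

\begin{abstract}
Hellouin de Menibus and Sablik proved that the limit points of any computable polygonal path of measures are the limit measures of some cellular automaton started from a random configuration. Their construction, like later ones, compares age counters to erase the initial configuration and then runs all computations on a common schedule. We give a short proof of their theorem, under the same hypotheses, which does neither. Our automaton consists of one Turing machine, one signal and three barrier states. The $\psi$-mixing case and the ergodic case follow from the same formula.
\end{abstract}

\maketitle

\section*{Introduction}

Run a cellular automaton $F$ on a configuration drawn from a shift-invariant measure $\mu$. The configuration at time $t$ has law $\F^t\mu$, and the set $\V(F,\mu)$ of limit points of this sequence records the local statistics that keep appearing in the long run. Hellouin de Menibus and Sablik~\cite{HS} determined which connected sets arise in this way from a simple initial measure. The hard direction is their main theorem, which realises the limit points of any computable polygonal path of periodic measures (Theorem~\ref{thm:main} below). This paper gives a short proof of that theorem.

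The difficulty is that a random configuration contains every finite word, including imitations of any computation with wrong results. The established remedy is the method of walls and counters, introduced in~\cite{DPST} and developed for $\mu$-limit sets in~\cite{BDS,BDPST}. A state that occurs only at time $0$ launches counters, and imitations are recognised and erased because their counters are too old. The proof in~\cite{HS} uses three kinds of binary counters, a comparison procedure, a copying process and a common schedule for computing and merging. Age counters also underlie the extensions to higher dimensions~\cite{DH} and to noisy automata~\cite{MS}, as well as the most economical account of the erasing step that we know, due to T\"orm\"a~\cite{Tor}.\bigskip

Two observations allow us to do without all of this.
\begin{itemize}
\item \emph{No clock is needed.} The line is cut into chambers, and what a chamber displays depends only on its length. If this dependence is slow enough, all lengths between $\log\log\log t$ and $t$ give nearly the same measure. Very crude bounds on the lengths then replace synchronisation.
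\item \emph{Imitations need not be recognised.} A chamber can affect its right neighbour only by knocking on the barrier between them, and each knock restarts its own computation from a blank tape. It takes two knocks to bring down a wall, so only a chamber that computes correctly can destroy another one that does.
\end{itemize}

Several ingredients come from earlier work. Computing between walls, merging short segments, and using $\psi$-mixing to exclude long rows of equally spaced walls are all in~\cite{HS}, and the first two go back to~\cite{BDS}. Comparing adjacent intervals by means of signals that go back and forth, and removing a border when it is hit twice from the same side, is to our knowledge an idea of Bacquey~\cite{Bac}, who worked with spatially periodic configurations; see also~\cite{Ric}. Our repairs play a role similar to that of shields in self-stabilising leader election~\cite{FJ,YSM}. The proof below uses no result from these papers.

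We prove both points of the theorem, with one automaton and for the same initial measures as in~\cite{HS}. After stating the theorem, its authors also bound the speed at which their particular automaton converges. We do not recover that supplementary estimate, since our automaton is much slower. Nor do we treat their modified constructions, without auxiliary states or with an oracle.

Section~\ref{sec:def} fixes notation, and Section~\ref{sec:slow} slows down the polygonal path. The automaton is built and analysed in Section~\ref{sec:construction}. Section~\ref{sec:consequences} lists some consequences.

\section{Definitions}\label{sec:def}

\subsection{Configurations and measures}

Let $\A$ be a finite alphabet and $\s$ the shift on $\az$. A \define{cellular automaton} is a map $F:\az\to\az$ given by a local rule. A word $u$ \define{occurs at} $i$ in $x$ if $x_i\cdots x_{i+|u|-1}=u$, and $[u]$ is the set of configurations in which $u$ occurs at $0$. The space $\Ms(\az)$ of $\s$-invariant probability measures is compact for the metric
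\[\dm(\mu,\nu)=\sum_{n\in\N}2^{-n}\max_{u\in\A^n}|\mu([u])-\nu([u])|.\]
If $\B\subset\A$, we regard $\Ms(\B^\Z)$ as a subset of $\Ms(\az)$. For a nonempty word $w$, we write $\meas w$ for the invariant probability measure on the orbit of the periodic configuration ${}^\infty w^\infty$.

A measure $\mu\in\Ms(\az)$ has \define{full support} if $\mu([u])>0$ for all $u$. It is \define{$\psi$-mixing} if
\[\psi_\mu(m)=\sup_{A,B}\left|\frac{\mu(A\cap B)}{\mu(A)\mu(B)}-1\right|\underset{m\to\infty}\longrightarrow0,\]
where $A$ and $B$ range over events of positive measure that depend on the coordinates $\leq0$ and $\geq m$ respectively. Such a measure is ergodic. Logarithms are in base $2$.

\subsection{Limit points}

We write $\V(F,\mu)$ for the set of limit points of the image measures $\F^t\mu$ as $t\to\infty$. A sequence of nonempty words $(w_n)_{n\in\N}$ is \define{computable} if some Turing machine outputs $w_n$ on input $n$. It defines a polygonal path of measures, whose set of limit points is
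\[\V((w_n))=\bigcap_{N}\overline{\bigcup_{n\geq N}\left[\meas{w_n},\meas{w_{n+1}}\right]}.\]

\subsection{Two probabilistic facts}

The hypotheses on the initial measure are used only through the following fact.

\begin{fact}\label{fact:absent}
Let $\mu\in\Ms(\az)$ have full support and let $u$ be a word. For a finite set $I\subset\Z$, let $N(u,I)$ be the event that $u$ occurs at no position of $I$.
\begin{itemize}
\item[(i)] If $\mu$ is ergodic, then $\mu(N(u,[1,k]))\to0$ as $k\to\infty$.
\item[(ii)] If $\mu$ is $\psi$-mixing, there is $c>0$ such that $\mu(N(u,I))\leq 2^{-c|I|}$ for all $I$.
\end{itemize}
\end{fact}

\begin{proof}
The first point follows from the ergodic theorem. For the second, choose $m$ such that $\rho=(1+\psi_\mu(m))(1-\mu([u]))<1$. The set $I$ contains $r\geq|I|/(m+|u|)$ positions at mutual distances at least $m+|u|$. By induction, $u$ is absent from all of them with probability at most $\rho^r$.
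\end{proof}

\begin{fact}[Mass transport]\label{fact:transport}
Let $x$ have a $\s$-invariant law. Suppose that each $i\in\Z$ sends a mass $f(i,j,x)\geq0$ to each $j\in\Z$, where $f(i+1,j+1,x)=f(i,j,\s x)$. Then the expected mass sent by $0$ equals the expected mass received by $0$.
\end{fact}

\begin{proof}
Sum the identity $\mathbb E f(0,j,x)=\mathbb E f(-j,0,x)$ over $j$.
\end{proof}

\section{A slow parametrisation of the polygonal path}\label{sec:slow}

We first encode the whole path in one left-infinite word $\cdots z_3z_2z_1$.

\begin{proposition}\label{prop:slow}
Let $(w_n)$ be a computable sequence of nonempty words over $\B$. There are measures $\nu_i\in\Ms(\B^\Z)$ and letters $z_i\in\B$, for $i\geq1$, with the following properties, where $Z_L=z_L\cdots z_2z_1$.
\begin{itemize}
\item[(i)] The set of limit points of $(\nu_i)$ is $\V((w_n))$.
\item[(ii)] $\max\{\dm(\nu_i,\nu_L):\log\log\log L\leq i\leq L\}\to0$ as $L\to\infty$.
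\item[(iii)] For each word $u$, every factor $y$ of $Z_L$ contains $|y|\,\nu_L([u])+o(L)$ occurrences of $u$, uniformly in $y$.
\item[(iv)] The letter $z_i$ can be computed from $i$ in space $O(\log i)$.
\end{itemize}
\end{proposition}

\begin{proof}
For $0\leq k<n$, consider the word
\[v=w_n^{(n-k)|w_{n+1}|}\,w_{n+1}^{k|w_n|}.\]
It has length at least $n$ and consists of two periodic blocks, so $\meas v$ is within $O(1/n)$ of $(1-\frac kn)\meas{w_n}+\frac kn\meas{w_{n+1}}$. List these words as $v_1,v_2,\dots$ in lexicographic order of $(n,k)$, and put $v_0=w_0$. Then $(\meas{v_j})$ has $\V((w_n))$ as its set of limit points, and $\dm(\meas{v_j},\meas{v_{j+1}})\to0$.

Fix a Turing machine that prints $v_1,v_2,\dots$ in turn, at most one letter per step. Let $\log^*i$ be the number of times the logarithm must be applied to $i$ to reach a number $\leq1$. Let $j(i)$ be the number of words completed in the first $\log^*i$ steps. Define $\nu_i=\meas{v_{j(i)}}$, and let $z_i$ be the letter at position $-i$ of ${}^\infty v_{j(i)}^\infty$.

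The function $j$ is nondecreasing and takes every value, which gives (i). For $\log\log\log L\leq i\leq L$ we have $j(L)-3\leq j(i)\leq j(L)$, which gives (ii). Point (iv) holds because only $\log^*i$ steps are simulated. For (iii), remove from $y$ the letters $z_i$ with $i<\log L$. What remains consists of at most two periodic words, with periods $v_{j(L)}$ and $v_{j(L)-1}$ of length $O(\log^*L)$. A factor of ${}^\infty v^\infty$ of length $k$ contains $k\,\meas v([u])+O(|v|+|u|)$ occurrences of $u$, and both measures involved are within $o(1)$ of $\nu_L$.
\end{proof}

\section{Construction of the cellular automaton}\label{sec:construction}

\begin{theorem}[Hellouin de Menibus and Sablik {\cite[Theorem 1]{HS}}]\label{thm:main}
Let $(w_n)_{n\in\N}$ be a computable sequence of nonempty words over a finite alphabet $\B$. There exist a finite alphabet $\A\supset\B$ and a cellular automaton $F:\az\to\az$ with both of the following properties.
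\begin{itemize}
\item $\V(F,\mu)=\V((w_n))$ for every $\psi$-mixing $\mu\in\Ms(\az)$ of full support.
\item If $\V((w_n))=\{\nu\}$, then $\F^t\mu\to\nu$ for every ergodic $\mu\in\Ms(\az)$ of full support.
\end{itemize}
\end{theorem}

From now on, $\nu_i$, $z_i$ and $Z_L$ are given by Proposition~\ref{prop:slow}.

\subsection{Overview}

Barriers cut the line into chambers. In a chamber, a Turing machine writes $Z_1,Z_2,\dots$ until it runs out of room and knocks on the barrier to its right. Its head then sweeps back to the left, repairs the wall it finds there, and starts again. A knock cracks a wall, and a second knock before any repair turns it into rubble. Each further knock pushes the rubble one cell away. Narrow chambers complete their rounds faster than wide ones, so they bring down the walls of wider neighbours and then grow (Figure~\ref{fig:knock}).

We show that the density of barriers tends to $0$, and that a typical chamber of length $L$ displays the statistics of $\nu_L$.

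\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.1cm,y=0.7cm]
\draw[->] (-0.8,0) -- (-0.8,5.6) node[above] {\small time};
\draw[very thick] (0,0) -- (0,5.6);
\draw[very thick] (2,0) -- (2,0.8) (2,1.4) -- (2,2);
\draw[very thick,densely dotted] (2,0.8) -- (2,1.4) (2,2) -- (2,3.2);
\draw[line width=3pt,gray] (2,3.2) -- (2,4.4) (2.3,4.4) -- (2.3,5.6);
\foreach \h in {0,1.2,2.4,3.6}
{\draw (0,\h) -- (2,\h+0.8); \draw[dashed] (2,\h+0.8) -- (0,\h+1.2);}
\draw (0,4.8) -- (2,5.6);
\draw[dashed] (6,0.6) -- (2,1.4);
\draw (2,1.4) -- (6,3);
\node[below] at (0,0) {$p$};
\node[below] at (2,0) {$q$};
\node[right] at (2.1,3.2) {\small $q$ falls};
\node[right] at (2.4,4.4) {\small the rubble is pushed};
\end{tikzpicture}
\caption{A narrow chamber next to a wide one. Thin solid lines stand for runs of the machine, and dashed lines for sweepers. The wall $q$ is dotted while cracked. It is repaired after the first knock, but not between the second and the third.}
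\label{fig:knock}
\end{figure}

\subsection{The Turing machine}

We use a machine $M$ with state set $Q$ and a one-sided tape with cells $1,2,\dots$. Each cell holds a work symbol from an alphabet $\Gamma$ with blank $\#$, and an output letter from $\B$, which $M$ may overwrite but never reads. The machine starts on cell $1$, in state $q_0$, with a blank work tape, and never halts. Its \define{stage} $k$ begins when the head first visits cell $k$. During this stage:
\begin{itemize}
\item $M$ stays within the cells $1,\dots,k$ and writes $Z_k$ on them, from left to right;
\item apart from two marks, all nonblank work symbols lie in the first $O(\log k)$ cells.
\end{itemize}
To achieve this, $M$ marks cell $k$ and the next cell to be written. It keeps $k$ and the index $i$ of the next letter in binary at the left end of the tape, where it computes $z_i$ by Proposition~\ref{prop:slow}(iv). With $\Gamma$ large enough, this workspace fits into $k$ cells for every $k$. Unused transitions are defined arbitrarily.

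For $d\geq2$, let $\theta(d)$ be the number of steps that $M$ takes to reach cell $d$. The function $\theta$ is strictly increasing, and $\theta(d)\geq d-1$.

\subsection{Alphabet and local rule}

The alphabet is
\[\A=\{\Wall,\Crack,\Rub\}\ \sqcup\ \B\times\Gamma\times\bigl(Q\sqcup\{\triangleleft,\#\}\bigr),\]
with $b\in\B$ identified with $(b,\#,\#)$. The first three states are \define{barriers}: $\Wall$ is an intact \define{wall}, $\Crack$ is a cracked wall, and $\Rub$ is \define{rubble}. Any other cell holds an output letter, a work symbol and possibly a \define{head}, which is either a state of $M$ or the \define{sweeper} $\triangleleft$. Fix a letter $b_0\in\B$. One step of $F$ consists of three phases, in this order.
\begin{enumerate}
\item \emph{Deletion.} A head is deleted if its left neighbour is rubble, or if there is another head at most two cells to its right with no barrier in between.
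\item \emph{Moves.} A head in a state of $Q$ performs a transition of $M$, but stays in place if the move would take it onto a barrier. If that barrier is on its right, the head \define{knocks} on it and becomes a sweeper.

A sweeper blanks the work symbol of its cell and moves left. If its left neighbour is a wall, it stays in place instead, takes the state $q_0$, and \define{repairs} the wall, which becomes $\Wall$.
\item \emph{Effect of knocks.} A barrier $\Wall$ that was knocked on becomes $\Crack$. A barrier $\Crack$ becomes $\Rub$, and we say that the wall \define{falls}. A barrier $\Rub$ is \define{pushed}: its cell becomes $b_0$ and the next cell is overwritten by $\Rub$, unless it is already a barrier, in which case the rubble \define{vanishes}.
\end{enumerate}
The first phase ensures that heads never collide, so these rules define a cellular automaton. Something happens \emph{at time $t$} if it happens in the step from $F^{t-1}(x)$ to $F^t(x)$.

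\subsection{Chambers and rounds}

Fix an initial configuration $x$ with infinitely many barriers in both directions. Barriers are never created and never overtake one another, so we name each of them by its initial position $p$. A wall stays at $p$, and is \define{standing}, until it falls.

Until $p$ vanishes, its \define{chamber} is the interval from its current position (included) to the next barrier (excluded). The chambers partition $\Z$ at all times. The \define{width} of $p$ is the distance from the integer $p$ to the current position of the next barrier, and $\ell(p)$ is its initial value. The width increases by one when the chamber knocks on rubble, and is otherwise constant. It bounds the length of the chamber, with equality while $p$ is a standing wall.

A repair is \define{proper} if the sweeper comes from a knock. The other repairs of $p$ are made by sweepers present in $x$, and are over by time $\ell(p)$.

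\begin{fact}\label{fact:reset}
Between two knocks given by the chamber of $p$, the barrier $p$ is properly repaired; in particular it is a wall. The repair comes $d-1$ steps after the earlier knock, where $d$ is the width just before that knock. After a proper repair, the work tape of the chamber is blank and its only head is in state $q_0$ on cell $p+1$.
\end{fact}

\begin{proof}
The sweeper created by a knock is the rightmost head of the chamber. So no other head deletes it, and every other head is deleted before meeting it. Hence the cells to its right are blank and hold no head, and it is alone once it is next to the left barrier. It then repairs a wall, or disappears and leaves the chamber without a head.
\end{proof}

A wall of $x$ is \define{active} if it is properly repaired at least once; this property does not refer to a particular time. Each proper repair starts a \define{round}. If the width is then $d$, the chamber follows the computation of $M$ and knocks after $\theta(d)$ steps, and the next round starts after a total of
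\[\tau(d)=\theta(d)+d-1\]
steps, provided the wall still stands. Note that $\tau$ is strictly increasing. If the wall falls, the round continues unchanged on the cells that remain in the chamber, until the rubble deletes or overwrites the head.

\begin{fact}\label{fact:time}
We have $\tau(d)\leq|\A|^d$, and an active wall $p$ is properly repaired by time $|\A|^{\ell(p)}$.
\end{fact}

\begin{proof}
While a wall of width $d$ stands and its chamber has not knocked, the $d-1$ cells after it evolve independently of the rest. Their contents cannot repeat before a knock, if a knock is to come. So it comes within $|\A|^{d-1}$ steps, and the repair follows $d-1$ steps later.
\end{proof}

Finally, fix a state $a\in\A$ holding a head of $M$ that is about to move right, and call the word $\Wall a\Wall$ a \define{seed}. Wherever a seed occurs in $x$, its first wall is active: its chamber knocks at time $1$, when this wall can at worst be cracked, and repairs it at time $2$.

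\subsection{Correctness of the construction}

\subsubsection{How walls fall}

The first proposition shows that an active wall can only be removed in favour of another one, which was still standing after its last repair. For an active wall $p$, let $\lambda(p)\in\N\cup\{\infty\}$ be the supremum of the times at which it is repaired.

\begin{proposition}\label{prop:heir}
If an active wall $q$ falls, the knock that brings it down comes from the chamber of an active wall $p<q$ with $\lambda(p)\geq\lambda(q)+(q-p)/3$.
\end{proposition}

\begin{proof}
The last repair leaves $q$ intact, so $q$ then receives two knocks, at times $\lambda(q)\leq b<b'$. Let $p$ be the barrier whose chamber gives the second. This chamber also knocks at some time in $[b,b')$: either it gives the first knock, or it has yet to reach $q$ by pushing rubble. Consider its last knock before $b'$. The width just before that knock is $q-p$ or $q-p-1$. By Fact~\ref{fact:reset}, $p$ is properly repaired at least $\max(1,q-p-2)\geq(q-p)/3$ steps later.
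\end{proof}

The second proposition shows that a chamber can only be held up by a neighbour that is no wider.

\begin{proposition}\label{prop:stuck}
Let $p$ be a wall that has been properly repaired by time $s$ and stands with constant width $d$ throughout $[s,s+4\tau(d)^2]$. Suppose that any repair at position $p+d$ after time $s$ is proper. Then $p+d$ is an active wall which stands at time $s$ with width at most $d$.
\end{proposition}

\begin{proof}
Write $\tau=\tau(d)$. Within the given period, the chamber of $p$ knocks at times $b_j=b_0+j\tau$ for $0\leq j\leq\tau+2$, where $s<b_0\leq s+\tau$. None of these knocks hits rubble, since the width is constant. So $p+d$ is a wall that survives the knocks $b_0,\dots,b_{\tau+1}$. It must be repaired in each interval $(b_{j-1},b_j]$ with $1\leq j\leq\tau+1$, and these repairs are proper.

We have found $\tau+1$ repairs spread over fewer than $\tau(\tau+1)$ steps. So some round of $p+d$ that starts after time $s$ lasts at most $\tau(d)$ steps. As $\tau$ is strictly increasing, the width in that round is at most $d$, and widths never decrease.
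\end{proof}

\subsubsection{Density of barriers}

From now on $x$ is random, with an ergodic law $\mu$ of full support. It almost surely has infinitely many barriers in both directions. Define
\begin{align*}
\alpha_t&=\mu(\text{$0$ is an active wall that stands at time $t$}),\\
\beta_t&=\mu(\text{$0$ is a barrier of $x$ that has not vanished by time $t$}),\\
\varepsilon_k&=\mu(\text{no seed occurs at a position of $[1,k]$}).
\end{align*}
Let $D_{n,k}$ be the event that $x$ has walls at some positions $0=p_0<p_1<\dots<p_k$ with
\[n\geq p_1-p_0\geq p_2-p_1\geq\dots\geq p_k-p_{k-1}.\]

\begin{proposition}\label{prop:density}
There is a constant $K\geq2$ such that, for all integers $n\geq2$ and $k,s,t\geq1$,
\begin{align}
\alpha_t&\leq 1/n+\mu(D_{n,k})+\varepsilon_k\qquad\text{if }t\geq kK^n,\label{eq:alpha}\\
\beta_t&\leq\alpha_s+4s\,\alpha_t+\varepsilon_s.\label{eq:beta}
\end{align}
\end{proposition}

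\begin{proof}
We start with \eqref{eq:alpha}. Standing walls of width greater than $n$ have density at most $1/n$, because their chambers are disjoint. Call an active wall \emph{small} while it stands with width at most $n$. It is enough to show that $D_{n,k}$ holds whenever $0$ is small at time $t$ and a seed occurs in $(kn,kn+k]$.

Put $t_0=kn+k+|\A|^n$. Because of the seed, the walls $p\in[0,kn]$ have $\ell(p)\leq kn+k$, so all their repairs after time $t_0$ are proper. By Fact~\ref{fact:time}, every small wall has been properly repaired by time $t_0$. A wall can change, that is widen or fall, at most $n$ times while it is small. Hence, among the $kn^2+1$ consecutive periods of $4\tau(n)^2$ steps that follow $t_0$, there is one during which no small wall of $[0,kn)$ changes. Since $\tau(n)\leq|\A|^n$, all these periods end by time $kK^n$ for a suitable $K$.

The wall $0$ is small at the start of this quiet period. By Proposition~\ref{prop:stuck}, the next barrier is then a small wall that is no wider. Applying the proposition $k$ times gives $D_{n,k}$.\medskip

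We turn to \eqref{eq:beta}. Outside an event of probability at most $\varepsilon_s+4s\alpha_t$, a seed occurs at some $p_0\in(3s,4s]$ and every active wall of $(0,4s]$ has fallen by time $t$. Assume this. As long as $p_i>0$, let $p_{i+1}<p_i$ be the active wall that brings down $p_i$, given by Proposition~\ref{prop:heir}. We stop at the first $p_r\leq0$.

When $p_{r-1}$ fell, all the barriers strictly between $p_r$ and $p_{r-1}$ had vanished. So if $0$ is a barrier that has not vanished by time $t$, then $p_r=0$. In that case $0$ is active and, summing the inequalities of Proposition~\ref{prop:heir}, $\lambda(0)\geq p_0/3>s$. Thus $0$ stands at time $s$, an event of probability $\alpha_s$.
\end{proof}

\begin{proposition}\label{prop:vanish}
We have $\beta_t\to0$. If $\mu$ is $\psi$-mixing, then $\beta_t=O(1/\log\log t)$.
\end{proposition}

\begin{proof}
On $D_{n,k}$, the word $b_0^n$ occurs at no position of $[1,k-n]$. By Fact~\ref{fact:absent}(i), both $\mu(D_{n,k})$ and $\varepsilon_k$ tend to $0$ as $k\to\infty$ with $n$ fixed. So \eqref{eq:alpha} gives $\alpha_t\to0$. Then \eqref{eq:beta} gives $\limsup_t\beta_t\leq\alpha_s+\varepsilon_s$ for every $s$, and hence $\beta_t\to0$.

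Now let $\mu$ be $\psi$-mixing. There are at most $(k+1)^n$ nonincreasing sequences of $k$ gaps in $\{1,\dots,n\}$, and each of them prescribes $k$ positions where $b_0$ is absent. By Fact~\ref{fact:absent}(ii), for some $c>0$,
\[\mu(D_{n,k})\leq(k+1)^n2^{-ck}\qquad\text{and}\qquad\varepsilon_k\leq2^{-ck}.\]
Taking $n=\lfloor\log t/\log(4K)\rfloor$ and $k=n^2$ in \eqref{eq:alpha} gives $\alpha_t=O(1/\log t)$. It remains to take $s=\lceil\sqrt{\log t}\,\rceil$ in \eqref{eq:beta}.
\end{proof}

\subsubsection{Contents of a chamber}

The chamber of $p$ is \define{ready} once $p$ has been properly repaired twice. Until then it has knocked at most twice, so its length is at most $\ell(p)+2$.

\begin{proposition}\label{prop:contents}
A chamber that is ready at time $t$ has length $L\leq t$. For each word $u$ over $\A$, the number of its cells at which $u$ occurs in $F^t(x)$ is $L\nu_L([u])+o(L)$ as $L\to\infty$, uniformly in $x$ and $t$.
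\end{proposition}

\begin{proof}
Let $d$ be the width at the start of the last completed round. The chamber has knocked at most twice since then, so $L\leq d+2\leq\tau(d)+2\leq t$.

That round left $Z_{d-1}$ on the output layer. If the current round has reached stage $k$, it has written $Z_{k-1}$ over it, and then a prefix of $Z_k$. So, apart from at most three cells at its ends, the output in the chamber is a concatenation of at most three factors of $\cdots z_2z_1$. A letter $z_i$ is always written at least $i-1$ cells before the last cell of the chamber. Hence the letters still in the chamber have $i\leq L$, and the three pieces are factors of $Z_L$.

There is at most one head. Apart from two marks, the nonblank work symbols lie within $O(\log d)$ cells of position $p$. If the chamber still contains one of those cells, then $L\geq d-O(\log d)$. In every case, only $O(\log L)$ cells of the chamber have a state outside $\B$. We conclude by applying Proposition~\ref{prop:slow}(iii) to each piece.
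\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

Let $C_t$ be the chamber that contains cell $0$ at time $t$, and let $L_t$ be its length. We apply Fact~\ref{fact:transport}, letting barriers send a unit mass to each cell of their chambers. At time $0$ this shows that $\ell(0)$ has integral $1$ over the event that $0$ is a barrier. At time $t$, keeping only the chambers that are short, or only those that are not ready, it gives
\begin{equation}\label{eq:short}
\mu(L_t\leq n)\leq n\beta_t\qquad\text{and}\qquad\mu(C_t\text{ is not ready})\leq\int_{P_t}(\ell(0)+2)\,d\mu,
\end{equation}
where $P_t$ is the event of probability $\beta_t$ that $0$ is a barrier which has not vanished. Since $\beta_t\to0$ and $\ell(0)$ is integrable, $L_t\to\infty$ in probability and $C_t$ is ready with probability tending to $1$.

Next, let each cell at which $u$ occurs in $F^t(x)$ spread a unit mass evenly over its chamber. This shows that $\F^t\mu([u])$ is the expected proportion of cells of $C_t$ at which $u$ occurs. By Proposition~\ref{prop:contents}, for every ergodic $\mu$ of full support and every word $u$,
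\begin{equation}\label{eq:main}
\F^t\mu([u])=\int\nu_{L_t}([u])\,d\mu+o(1).
\end{equation}

\emph{First point.} Let $\mu$ be $\psi$-mixing. By \eqref{eq:short} and Propositions~\ref{prop:vanish} and~\ref{prop:contents}, we have $\log\log\log t\leq L_t\leq t$ with probability tending to $1$. So \eqref{eq:main} and Proposition~\ref{prop:slow}(ii) give
\begin{equation}\label{eq:track}
\dm(\F^t\mu,\nu_t)\underset{t\to\infty}\longrightarrow0.
\end{equation}
By Proposition~\ref{prop:slow}(i), $\V(F,\mu)=\V((w_n))$.

\emph{Second point.} If $\V((w_n))=\{\nu\}$, then $\nu_i\to\nu$ by Proposition~\ref{prop:slow}(i) and compactness. Since $L_t\to\infty$ in probability, \eqref{eq:main} gives $\F^t\mu\to\nu$.\qed

\section{Consequences of the construction}\label{sec:consequences}

The same automaton also controls the Ces\`aro means, which in~\cite{HS} requires a further modification of the sequence of words.

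\begin{corollary}\label{cor:cesaro}
For every $\psi$-mixing $\mu$ of full support, the set of limit points of $\frac1{t+1}\sum_{i=0}^t\F^i\mu$ is $\V((w_n))$.
\end{corollary}

\begin{proof}
By \eqref{eq:track} and Proposition~\ref{prop:slow}(ii), $\dm(\F^i\mu,\nu_t)\to0$ uniformly for $\sqrt t\leq i\leq t$. The remaining terms have total weight tending to $0$.
\end{proof}

It is shown in~\cite[Proposition 6]{HS}, by an argument that involves no cellular automaton, that every nonempty $\Pi_2$-computable compact connected subset of $\Ms(\B^\Z)$ equals $\V((w_n))$ for some computable sequence. Theorem~\ref{thm:main} and Corollary~\ref{cor:cesaro} therefore realise all these sets, both as sets of limit measures and in Ces\`aro mean. This is the sufficiency half of the characterisations obtained there.

The price of having no clock is that our automaton moves along the path extremely slowly, whereas the error term of the automaton of~\cite{HS} is $O(1/\log t)$.

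\begin{open}
Can such a speed of convergence be reached without comparing ages?
\end{open}

\end{document}
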